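\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Wc}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Linear models under non-interactive local privacy]{Minimax rates for linear models under non-interactive local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
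\keywords{Local differential privacy. Reproducing kernel Hilbert space. Support vector machine. Logistic regression. Minimax rates.}

\begin{document}

\begin{abstract}
We determine how accurately a linear model can be fitted when each of $n$ data owners sends one locally private report and there is no interaction. The known upper and lower bounds on the sample size for this task were exponentially far apart. In dimension $\log n\le d\le\sqrt n$, we show that the minimax excess risk is of order $1/\log n$ for the support vector machine and $(\log n)^{-s}$ over convex losses of smoothness $s$, and that the minimax classification error under a margin $\gamma$ is $n^{-\Theta(\sqrt\gamma)}$. For analytic losses and $\log n\ll d\le n^{o(1)}$ we find the exact exponent of the rate. For logistic regression over a ball of radius $R$ it is $1/2$ if $R\le\pi$, and $\arctan(\pi/R)/(\arctan(\pi/R)+\pi/4)$ otherwise. All these rates are attained from the same release, a kernel function perturbed by a Gaussian process, which does not depend on the loss.
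\end{abstract}

\maketitle

\section{Introduction}

Logistic regression and support vector machines are among the procedures most often run on personal data. Under local differential privacy they have to work with records that their owners have already randomized. If the analyst may approach the owners one after another, noisy stochastic gradient descent minimizes any convex Lipschitz risk in dimension $d$ at the rate $\sqrt{d/n}$ \cite{DJW13}. Large systems, however, usually collect one report per person without any feedback. Smith, Thakurta and Upadhyay \cite{STU17} asked what can be learnt in this way. Three parts of their question concern us here.

Firstly, consider convex losses. For linear models with a Lipschitz loss, excess risk $\varepsilon$ can be reached with a sample size that is linear in $d$ and exponential in a polynomial of $1/\varepsilon$ \cite{WGSX20}. Dagan and Feldman \cite{DF20} proved that an exponential cannot be avoided. They constructed a loss for which $\exp(c\min\{d^{0.16},\varepsilon^{-0.19}\})$ reports are needed. The true exponents remained unknown.

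Secondly, consider data that are linearly separable with margin $\gamma$. Answering a question of \cite{DF19}, the same authors obtained the lower bound $\exp(c\gamma^{-2r/5})$ for every $r<1$, with no matching upper bound.

Thirdly, some losses are easier. Least squares needs only second moments \cite{STU17}, and logistic regression can be solved with $\varepsilon^{-O(\log\log(1/\varepsilon))}$ reports \cite{ZMW17}. This leaves open which losses admit polynomial rates, and what these rates are.

We answer all three parts. For the dimensions specified in the abstract the results read as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Problem & Minimax rate without interaction\\
\hline
Hinge loss & $(\log n)^{-1}$\\
Convex losses of smoothness $s$ & $(\log n)^{-s}$\\
Classification with margin $\gamma$ & $n^{-\Theta(\sqrt\gamma)}$\\
Logistic loss, radius $R$ & $n^{-\tau/(\tau+\pi/4)+o(1)}$, \ $\tau=\arctan(\min\{1,\pi/R\})$\\
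\hline
\end{tabular}
\end{center}
Thus the exponent $0.19$ should be $1$ for Lipschitz losses and $1/2$ for smooth ones, and $2/5$ should be $1/2$. Our bounds for small $d$ show that $0.16$ should be $1$.

The method comes from density estimation. Kroll \cite{Kro19}, building on \cite{HRW13}, lets each owner publish the whole kernel function centred at her observation, masked by a Gaussian process with that kernel as its covariance. The noise is calibrated to a reproducing kernel Hilbert space (RKHS) norm, so the function can afterwards be evaluated anywhere at no further cost in privacy. This is what an analyst without interaction needs, because she learns only afterwards where the risk has to be evaluated.

Several other ingredients are borrowed. Private optimization by polynomial approximation appears in \cite{ZMW17,WGSX20}, and power series kernels were used to approximate losses in \cite{SSS11}. Gaussian factorization mechanisms are known to be nearly optimal for non-interactive linear queries and agnostic learning of finite classes \cite{ENU20,ENP22}, in terms of a matrix norm that has to be evaluated in each case. Our lower bounds keep the scheme of \cite{DF20}, which matches moments along a random direction. We carry it out with spherical harmonics, which served for kernel lower bounds in \cite{DLS14}, and with extremal measures in the manner of \cite{LNS99}.

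\subsection*{Roadmap of the article}
Section~\ref{S:mech} introduces the release and shows how a surrogate risk is minimized from it. Section~\ref{S:minimax} contains the upper and lower bounds for losses of finite smoothness and for classification with a margin. Section~\ref{S:analytic} treats analytic losses. There the loss is smoothed with the sinc kernel after a conformal change of variable, and the exponent can be computed exactly. All proofs are in the appendices.

\section{Privacy mechanisms}\label{S:mech}

\subsection{Non-interactive protocols}
Let $B$ be the closed Euclidean unit ball of $\R^d$. The owners hold independent copies $(X_i,Y_i)$, $i=1,\dots,n$, of a pair $(X,Y)$ with unknown law $P$ on $B\times\{\pm1\}$. We put $V=YX$ and $V_i=Y_iX_i$.

\begin{definition}
A Markov kernel $Q$ into a standard Borel space is \emph{$(\alpha,\beta)$-private} if $Q(A\mid x)\le e^\alpha Q(A\mid x')+\beta$ for all inputs $x,x'$ and all events $A$. A \emph{non-interactive protocol} fixes such kernels $Q_1,\dots,Q_n$, possibly using public randomness independent of the data. The analyst sees this randomness and the independently generated reports $Z_i\sim Q_i(\cdot\mid X_i,Y_i)$.
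\end{definition}

Throughout, $\alpha>0$ is fixed and $0\le\beta\le1/(12n)$. Some restriction on $\beta$ is necessary, since a private kernel may disclose its input with probability $\beta$. The letters $c,C$ denote positive constants that may change from line to line. These constants, and the meaning of ``$n$ large'', may depend on $\alpha$ and $s$ but not on $d$, $\beta$ or $\gamma$.

\subsection{Functional output}
We use the Gaussian mechanism in the following form.

\begin{proposition}[See \cite{Kro19}, Section~2, and \cite{HRW13}]\label{P:gauss}
Let $\Phi$ map $B$ into the unit ball of a Euclidean space, and let $\Gamma$ be a standard Gaussian vector in that space. For $0<\beta<1/2$, the release of $\Phi(V)+\sigma\Gamma$ is $(\alpha,\beta)$-private if
\[
\sigma=\frac2\alpha\sqrt{2\log(1/(2\beta))+2\alpha}.
\]
\end{proposition}

\begin{example}
Put $a_j=1/((j+1)(j+2))$, so that $\sum_{j\ge0}a_j=1$, and let
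\[
\Phi(v)=(\sqrt{a_j}\,v^{\otimes j})_{j=0}^n,\qquad K(v,w)=\ip{\Phi(v)}{\Phi(w)}=\sum_{j=0}^na_j\ip vw^j .
\]
Then $\Xi_i(w)=\ip{\Gamma_i}{\Phi(w)}$ is a centred Gaussian process on $B$ with covariance $K$. By Proposition~\ref{P:gauss}, the $i$-th owner may publish the function
\begin{equation}\label{E:release}
Z_i(w)=K(V_i,w)+\sigma\,\Xi_i(w),\qquad w\in B.
\end{equation}
We use this release when $\beta\ge n^{-2}$, so that $\sigma\le C\sqrt{\log n}$.
\end{example}

\begin{remark}\label{R:pure}
For $\beta<n^{-2}$, including $\beta=0$, we use a variant of the mechanism of \cite{DJW13}. The vector $\Gamma_i$ is public, and the owner sends a sign $b_i$ with conditional mean
\[
\tanh(\alpha/2)\,|\Phi(V_i)|\operatorname{sign}\ip{\Gamma_i}{\Phi(V_i)}.
\]
This is $(\alpha,0)$-private. Given $V_i$, the vector $\sqrt{\pi/2}\,\coth(\alpha/2)\,b_i\Gamma_i$ has mean $\Phi(V_i)$. It takes the place of $\Phi(V_i)+\sigma\Gamma_i$ in everything that follows.
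\end{remark}

\subsection{Minimizing a surrogate risk}
For a function $f$ on $[-1,1]$, write $L_f(w)=\Eb f(\ip wV)$. For a real power series $f(t)=\sum_jc_jt^j$, put $\|f\|^2=\sum_jc_j^2/a_j$. Let $Z_{ij}$ be the homogeneous part of degree $j$ of the polynomial $Z_i$. A natural estimator of $L_f(w)$ is
\[
\widehat L_f(w)=\frac1n\sum_{i=1}^n\sum_{j=0}^n\frac{c_j}{a_j}Z_{ij}(w).
\]
Let $\widehat w_f$ minimize $\widehat L_f$ over a fixed $1/n$-net $\Wc\subseteq B$ with at most $(3n)^d$ points.

\begin{proposition}\label{P:surr}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] For every $P$ and every $f$ with $\|f\|<\infty$,
\[
\Eb L_f(\widehat w_f)-\min_BL_f\le C\|f\|\sqrt{d/n}\,\log n.
\]
\item[(ii)] Let $f$ be a polynomial of degree at most $k\le\sqrt n$ with $|f|\le M$ on $[-1,1]$. Another non-interactive protocol achieves the same bound with $M\binom{d+k}d$ in place of $\|f\|$.
\end{enumerate}
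\end{proposition}

In (i), the function $f$ can be chosen after the data have been published. Part (ii) will be needed only for $d<\log n$.

\section{Private minimax estimation}\label{S:minimax}

For a convex loss $\ell$ on $[-1,1]$, the excess risk of $w\in B$ is $\Ec(w)=L_\ell(w)-\min_BL_\ell$. We study
\[
\Rc_{n,d}(\ell)=\inf\,\sup_P\,\Eb\,\Ec(\widehat w),
\]
where the infimum runs over all non-interactive protocols and all estimators $\widehat w\in B$. For an integer $s\ge1$, let $\Lc_s$ be the class of convex losses for which $\ell,\ell',\dots,\ell^{(s-1)}$ are $1$-Lipschitz. The hinge loss $\ell_{\mathrm h}(t)=(1/4-t)_+$ belongs to $\Lc_1$.

For classification, we say that $P$ has \emph{margin} $\gamma$ if $\ip wV\ge\gamma$ almost surely for some $w\in B$. Let $\Mc_{n,d}(\gamma)$ be the minimax probability of misclassifying a new observation over all such $P$. Here the analyst may output any classifier, linear or not.

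The rates are expressed through
\[
\kappa(\theta)=d\,(n^{\theta/d}-1),\qquad\theta>0,
\]
the solution of $(1+\kappa/d)^d=n^\theta$. We have $\theta\log n\le\kappa(\theta)\le n^\theta$. If $d\ge\log n$, then also $\kappa(\theta)\le(e^\theta-1)\log n$.

\subsection{Upper bound}

\begin{proposition}\label{P:upper}
Let $n$ be large and $d\le\sqrt n$.
\begin{enumerate}
\item[(i)] For every $\ell\in\Lc_s$, we have $\Rc_{n,d}(\ell)\le C\,\kappa(1/(20s))^{-s}$.
\item[(ii)] For $0<\gamma\le1/6$, we have $\Mc_{n,d}(\gamma)\le Cn^{-\sqrt\gamma/10}$.
\end{enumerate}
If $d\ge\log n$, both bounds are attained from the release \eqref{E:release}.
\end{proposition}

In (i) the loss is replaced by a polynomial of degree $k$. The bias is of order $k^{-s}$, whereas the noise grows like $C^k/\sqrt n$. Hence $k$ can be a small multiple of $\log n$.

\subsection{Lower bound}
No other mechanism can exploit degrees of larger order.

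\begin{proposition}\label{P:lower}
Let $n$ be large and $d\ge6$.
\begin{enumerate}
\item[(i)] We have $\Rc_{n,d}(\ell_{\mathrm h})\ge c\,\kappa(13)^{-1}$ and $\sup_{\ell\in\Lc_s}\Rc_{n,d}(\ell)\ge c\,\kappa(13)^{-s}$.
\item[(ii)] If $d\ge\log n$ and $0<\gamma\le1/6$, then $\Mc_{n,d}(\gamma)\ge\frac14n^{-C\sqrt\gamma}$.
\end{enumerate}
\end{proposition}

For $\log n\le d\le\sqrt n$, the two propositions give the first three lines of the table in the introduction. They also determine the sample size in every dimension $d\ge6$. For a small excess risk $\varepsilon$ on $\Lc_s$,
\[
n\ge\Bigl(1+\frac{c\,\varepsilon^{-1/s}}d\Bigr)^{d/13}\ \text{is necessary,}\qquad
n\ge d^2+\Bigl(1+\frac{C\varepsilon^{-1/s}}d\Bigr)^{20sd}\ \text{is sufficient.}
\]
For instance, fitting a support vector machine to accuracy $1/d$ takes $e^{\Theta(d)}$ reports.

\section{Exact exponents for analytic losses}\label{S:analytic}

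The losses behind Proposition~\ref{P:lower} have a kink, or nearly so. For an analytic loss the rate depends on where its complex singularities lie. For $0<\tau\le\pi/4$, let
\[
\Lambda_\tau=\{\tanh\zeta:\ |\operatorname{Im}\zeta|<\tau\}.
\]
This is the convex lens bounded by the two circular arcs that join $-1$ to $1$ through $\pm\ii\tan\tau$. In particular, $\Lambda_{\pi/4}$ is the unit disc. Put
\[
\tau(\ell)=\sup\{\tau\in(0,\pi/4]:\ \ell\text{ extends holomorphically to }\Lambda_\tau\},
\]
with $\tau(\ell)=0$ if there is no such $\tau$.

\begin{theorem}\label{T:exact}
Let $\ell\in C^2[-1,1]$ satisfy $\ell'<0$ and $\ell''>0$, and let $\ell$ be given by a convergent power series near each of the points $\pm1$. Let $d=d_n$ satisfy $d/\log n\to\infty$ and $\log d/\log n\to0$. Then
\[
\limsup_{n\to\infty}\frac{\log\Rc_{n,d}(\ell)}{\log n}=-\frac{\tau(\ell)}{\tau(\ell)+\pi/4},
\]
and this exponent is attained from the release \eqref{E:release}. For the logistic loss $\ell(t)=\log(1+e^{-Rt})$, $R>0$, the upper limit is a limit and $\tau(\ell)=\arctan(\min\{1,\pi/R\})$.
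\end{theorem}

The exponent results from a choice of bandwidth. We smooth $\ell'$ with the sinc kernel of bandwidth $h$ in the variable $\zeta$. The resulting bias $e^{-\tau/h}$ enters the excess risk squared, while the norm $\|f\|$ of the surrogate is of order $e^{(\pi/4-\tau)/h}$. The two terms balance when $e^{(\tau+\pi/4)/h}=\sqrt n$. The matching lower bound needs two hidden directions. Along the first the data oscillate at frequency $1/h$, and along the second they are of size $e^{-\tau/h}$.

\begin{remark}
Among the losses of Theorem~\ref{T:exact}, a polynomial rate is possible if and only if $\ell$ is real analytic on $[-1,1]$. For logistic regression, one round matches the interactive rate $n^{-1/2+o(1)}$ if and only if $R\le\pi$. The exponent is about $0.28$ at $R=10$ and behaves like $4/R$ for large $R$.
\end{remark}

\section{Discussion}

One kernel function per owner, masked by a Gaussian process, is rate optimal for a wide range of losses at once. Some points remain open. For the hinge loss and for the margin problem we have found the order of the rate or of its exponent, but not the leading constant. Theorem~\ref{T:exact} does not cover dimensions that grow like a power of $n$. Finally, our results are statistical. The estimator searches over a net, and we make no claim about its running time.

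\appendix

\section{Proofs of Section~\ref{S:mech}}

\subsection{Proof of Proposition~\ref{P:surr}}
In both parts we exhibit a feature map $\Phi$ with $|\Phi|\le1$, a number $A$, and vectors $u(w)$ with $|u(w)|\le A$ such that
\begin{equation}\label{E:fact}
|\ip{\Phi(v)}{u(w)}-f(\ip wv)|\le\frac A{\sqrt n},\qquad
|f(t)-f(t')|\le\frac{3A}{\sqrt n}\quad\text{for }|t-t'|\le\frac1n.
\end{equation}
The estimator of $L_f(w)$ is the average of the variables $\ip{\Phi(V_i)+\sigma\Gamma_i}{u(w)}$, or of their analogues from Remark~\ref{R:pure}. In either case these are independent and sub-Gaussian with parameter $CA\sqrt{\log n}$, and their mean is within $A/\sqrt n$ of $L_f(w)$. The maximal inequality gives
\[
\Eb\max_{\Wc}|\widehat L_f-L_f|\le CA\sqrt{d/n}\,\log n .
\]
Since $\min_\Wc L_f\le\min_BL_f+3A/\sqrt n$, the claim follows with the factor $A$.

(i) Take $u(w)=(c_ja_j^{-1/2}w^{\otimes j})_{j\le n}$ and $A=\|f\|$. Both inequalities in \eqref{E:fact} follow from the Cauchy--Schwarz inequality, because $\sum_{j>n}a_j\le1/n$ and $\sum_ja_j\min\{4,j^2/n^2\}\le5/n$.

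(ii) The polynomials of degree at most $k$ on $B$ form a space of dimension $D=\binom{d+k}d$. Fix a basis, and choose $w_1,\dots,w_D\in B$ to maximize the modulus of the determinant of its evaluation matrix. By Cramer's rule, the Lagrange polynomials $l_j$ of these points satisfy $|l_j|\le1$ on $B$. Take
\[
\Phi(v)=\frac{(f(\ip{w_j}v))_{j\le D}}{M\sqrt D},\qquad u(w)=M\sqrt D\,(l_j(w))_{j\le D},\qquad A=MD.
\]
Then $\ip{\Phi(v)}{u(w)}=f(\ip wv)$. By Lemma~\ref{L:poly}(b), $|f'|\le k^2M\le\sqrt n\,A$, which gives the second inequality in \eqref{E:fact}. \qed

\section{Proofs of Section~\ref{S:minimax}}

\subsection{Proof of Proposition~\ref{P:upper}}
Let $T_j$ denote the Chebyshev polynomials, and let $|p|_1$ be the sum of the moduli of the coefficients of $p$. For a polynomial of degree $k$ we have $\|p\|\le(k+2)|p|_1$.

(i) We may assume $\ell(0)=0$. Put $\theta=1/(20s)$ and $k=\lfloor\kappa(\theta)\rfloor$. Lemma~\ref{L:poly}(a) gives a polynomial $f$ of degree at most $k$ with $|f-\ell|\le Ck^{-s}$, and hence $|f|\le C$, on $[-1,1]$.

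Suppose that $k\le d$, which is always so if $d\ge\log n$. The Chebyshev coefficients of $f$ are bounded, and $|T_j|_1\le3^j$ by the three-term recurrence. Since $2^k\le(1+k/d)^d\le n^\theta$, we get $\|f\|\le C4^k\le Cn^{2\theta}$. If $k>d$, then
\[
\binom{d+k}d\le\bigl(e(1+k/d)\bigr)^d\le(1+k/d)^{3d}\le n^{3\theta}.
\]
In both cases Proposition~\ref{P:surr} bounds the excess risk by $Ck^{-s}+Cn^{3\theta-1/4}\log n$. The second term is at most $Cn^{-1/20}\le Ck^{-s}$.

(ii) Put $k=\lfloor(\log n)/40\rfloor$ and
\[
x(t)=\frac{1+\gamma-2t}{1-\gamma},\qquad f(t)=\frac{T_k(x(t))^2}{T_k(x(0))^2}.
\]
Then $f\ge0$, and $f\ge1$ on $[-1,0]$. So the classifier $\operatorname{sign}\ip w\cdot$ has error at most $L_f(w)$. On $[\gamma,1]$ we have $|x(t)|\le1$, while
\[
T_k(x(0))\ge\frac12\Bigl(\frac{1+\sqrt\gamma}{1-\sqrt\gamma}\Bigr)^k\ge\frac12e^{2k\sqrt\gamma}.
\]
Hence $\min_BL_f\le4e^{-4k\sqrt\gamma}\le Cn^{-\sqrt\gamma/10}$. As $|x|_1\le4$, the recurrence gives $|T_k\circ x|_1\le9^k$, and therefore $\|f\|\le(2k+2)81^k\le Cn^{1/8}$. The error term in Proposition~\ref{P:surr}(i) is thus at most $Cn^{-1/8}\log n\le Cn^{-1/10}$. \qed

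\subsection{Two lemmas for the lower bounds}
All hypotheses will be specified through the law of $V$. We set $X=YV$ with an independent uniform sign $Y$. After averaging over $Y$, each $Q_i$ is an $(\alpha,\beta)$-private kernel with input $V$.

\begin{lemma}\label{L:lecam}
Let $P_{a,+},P_{a,-}$ be laws of $V$ indexed by a random parameter $a$. Assume that
\[
\Eb_a\Bigl(\int g\,\dd P_{a,+}-\int g\,\dd P_{a,-}\Bigr)^2\le\vartheta^2\quad\text{for all Borel }g\text{ with }|g|\le1,
\]
where $\vartheta\le e^{-3\alpha/2}/(8\sqrt n)$. Let $\Delta_{a,\pm}\ge0$ be functions of the analyst's output with $\Delta_{a,+}+\Delta_{a,-}\ge2\delta$. Then for every non-interactive protocol there are a value of $a$ and a sign such that $\Delta_{a,\pm}$ has expectation at least $\delta/2$ under $P_{a,\pm}$.
\end{lemma}

\begin{proof}
Condition on the public randomness, which is independent of $a$. We first remove $\beta$ by a standard clipping argument. Let $Q$ be one of the kernels and $\nu=Q(\cdot\mid0)$. Let $q(z\mid v)$ be a jointly measurable density of the part of $Q(\cdot\mid v)$ that is absolutely continuous with respect to $\nu$.

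By privacy, each of the measures $(Q(\cdot\mid v)-e^\alpha\nu)_+$ and $(e^{-\alpha}\nu-Q(\cdot\mid v))_+$ has mass at most $\beta$. Clip $q$ to $[e^{-\alpha},e^\alpha]$ and divide by the resulting total mass, which lies in $[1-\beta,1+\beta]$. This gives a kernel with density $q'\in[e^{-\alpha}/2,2e^\alpha]$, within total variation $3\beta/2$ of $Q$ at every input.

Put $m_\pm(z)=\int q'(z\mid v)P_{a,\pm}(\dd v)$. Then
\[
\Eb_a\mathrm{KL}(m_+\nu,m_-\nu)\le\Eb_a\int\frac{(m_+-m_-)^2}{m_-}\,\dd\nu\le8e^{3\alpha}\vartheta^2.
\]
Given $a$ and the sign, the reports are independent. By Pinsker's and Jensen's inequalities, the total variation distance $\mathrm{TV}_a$ between the two laws of the original reports satisfies
\[
\Eb_a\mathrm{TV}_a\le2e^{3\alpha/2}\sqrt n\,\vartheta+3n\beta\le1/2.
\]
The two expected losses add up to at least $2\delta(1-\mathrm{TV}_a)$. Averaging over $a$ and the public randomness proves the lemma.
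\end{proof}

\subsubsection*{Construction of the hypotheses}
Fix integers $m,m'\ge3$ with $m+m'\le d$, weights $\lambda,\lambda'\ge0$ with $\lambda^2+\lambda'^2=1$, and two laws $\pi_\pm$ on $[-1,1]^2$. Let $a=(e,e')$ be uniform on $\mathbb S^{m-1}\times\mathbb S^{m'-1}$. Draw $(S,S')\sim\pi_\pm$. Given this pair, draw independent unit vectors $U\in\R^m$ and $U'\in\R^{m'}$, uniformly subject to $\ip eU=S$ and $\ip{e'}{U'}=S'$. Let $P_{a,\pm}$ be the law of $V=(\lambda U,\lambda'U',0)$.

For $w\in B$ with blocks $w_1,w_2,w_3$, put $x=\lambda\ip{w_1}e$ and $x'=\lambda'\ip{w_2}{e'}$. The conditional mean of $\ip wV$ given $(S,S')$ is $xS+x'S'$. For convex $\ell$, Jensen's inequality therefore gives
\begin{equation}\label{E:reduce}
L_\ell(w)\ge H_\pm(x,x'):=\Eb_{\pi_\pm}\ell(xS+x'S'),
\end{equation}
with equality if $w_1\in\R e$ and $w_2\in\R e'$.

Let $G_{m,j}$ be the Gegenbauer polynomials of Lemma~\ref{L:FH}.

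\begin{lemma}\label{L:sphere}
For these hypotheses, the displayed assumption of Lemma~\ref{L:lecam} holds with
\[
\vartheta=\sup_{j,j'\ge0}\Bigl|\int G_{m,j}(t)\,G_{m',j'}(t')\,(\pi_+-\pi_-)(\dd t,\dd t')\Bigr|.
\]
Moreover, for $t\in[-1,1]$,
\begin{equation}\label{E:decay}
|G_{m,j}(t)|\le\Bigl(1+\frac{j(1-t^2)}{m-1}\Bigr)^{-(m-2)/2}.
\end{equation}
\end{lemma}

\begin{proof}
View $g$ as a function of $(U,U')$. By Lemma~\ref{L:FH}, the operator that sends $g$ to the function $a\mapsto\int g\,\dd(P_{a,+}-P_{a,-})$ is diagonal in the basis of products of spherical harmonics. Its eigenvalues are the integrals above. Since $g$ has $L^2$ norm at most $1$, the first claim follows.

Lemma~\ref{L:FH} also gives $|G_{m,j}(t)|\le\Eb\,e^{-y(1-\xi^2)}$ with $y=j(1-t^2)/2$. If $N\sim\chi^2_{m-1}$ is independent of $\xi$, then $(1-\xi^2)N\sim\chi^2_{m-2}$. By Jensen's inequality in $N$,
\[
\Eb\,e^{-y(1-\xi^2)}\le\Eb\,e^{-y(1-\xi^2)N/(m-1)}=\Bigl(1+\frac{2y}{m-1}\Bigr)^{-(m-2)/2}.\qedhere
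\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:lower}}
Take $m=m'=\lfloor d/2\rfloor$ and $k=\lceil\kappa(13)\rceil$. Then $(m-2)/2\ge d/18$. For $|t|\le1/2$ and $j>k$, inequality \eqref{E:decay} yields
\[
|G_{m,j}(t)|\le\Bigl(1+\frac{3k}{4d}\Bigr)^{-d/18}\le\Bigl(1+\frac kd\Bigr)^{-d/24}\le n^{-13/24}.
\]
Consequently, if two laws $\mu_\pm$ on $[-1/2,1/2]$ have the same moments up to order $k$, then
\begin{equation}\label{E:match}
\sup_{j\ge0}\Bigl|\int G_{m,j}\,\dd(\mu_+-\mu_-)\Bigr|\le2n^{-13/24}=o(n^{-1/2}).
\end{equation}

\subsubsection*{The hinge loss}
Let $t_+=1/3$ and $t_-=1/3+1/(15k)\le2/5$. Equip the polynomials of degree at most $k$ with the supremum norm on $[-1/2,1/2]$. By Lemma~\ref{L:poly}(b), the functional $p\mapsto p(t_+)-p(t_-)$ has norm at most $4/15$. By the Hahn--Banach and Riesz theorems, it is represented by a signed measure $\nu^+-\nu^-$ on this interval with that norm. Testing with $p=1$ shows that $\nu^+$ and $\nu^-$ have the same mass, which is at most $2/15$. Hence
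\[
\mu_\pm=M^{-1}\bigl(\delta_{t_\pm}+\nu^\mp+\tfrac12\delta_{-1/3}\bigr)
\]
are probability measures for a common $M\le2$, and their moments agree up to order $k$. Take $\lambda=1$ and $\pi_\pm=\mu_\pm\otimes\delta_0$.

Put $x_\pm=1/(4t_\pm)$ and consider the slope of $MH_\pm$ in $x\in(0,1)$. The atom at $t_\pm$ contributes at most $-1/3$ to the left of $x_\pm$, and $0$ to the right. The atom at $-1/3$ contributes $1/6$, and $\nu^\mp$ contributes at most $1/15$ in modulus. So the slope is at most $-1/10$ to the left of $x_\pm$ and at least $1/10$ to the right. By convexity and \eqref{E:reduce}, the excess risks under the two hypotheses satisfy, for every $w\in B$,
\[
\Ec_+(w)+\Ec_-(w)\ge\frac{|x-x_+|+|x-x_-|}{20}\ge\frac{t_--t_+}{20}=\frac1{300k}.
\]
Lemmas~\ref{L:lecam} and~\ref{L:sphere}, together with \eqref{E:match}, give $\Rc_{n,d}(\ell_{\mathrm h})\ge1/(1200k)$.

\subsubsection*{The class $\Lc_s$}
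Put $\eta=1/(4800k)$. Let $\widetilde\ell$ be the convolution of $\ell_{\mathrm h}$, defined on all of $\R$, with a fixed smooth density rescaled to the support $[-\eta,\eta]$. Then $\widetilde\ell$ is convex, $|\widetilde\ell-\ell_{\mathrm h}|\le\eta$, and $|\widetilde\ell^{(j)}|\le C\eta^{1-j}$ for $1\le j\le s$. Thus $\ell=c\eta^{s-1}\widetilde\ell$ belongs to $\Lc_s$, and
\[
\Rc_{n,d}(\ell)\ge c\eta^{s-1}\bigl(\Rc_{n,d}(\ell_{\mathrm h})-2\eta\bigr)\ge2c\eta^s .
\]
This proves (i).

\subsubsection*{Classification}
The device of exchanging two blocks is taken from \cite{DF20}. Let $b=\sqrt2\,\gamma\le1/4$. The affine map of $[b,1/2]$ onto $[-1,1]$ with $b\mapsto1$ sends $-b$ to a point $x_0\le1+16b\le\cosh(7\sqrt\gamma)$. By Lemma~\ref{L:poly}(c), the functional $p\mapsto p(-b)-p(b)$ on polynomials of degree at most $k$ has norm at most $T_k(x_0)-1$ for the supremum norm on $[b,1/2]$. Represent it by $\nu^+-\nu^-$ on this interval as before, and put
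\[
\mu_+=M^{-1}(\delta_b+\nu^+),\qquad\mu_-=M^{-1}(\delta_{-b}+\nu^-).
\]
The common normalizing constant satisfies $M\le T_k(x_0)\le e^{7k\sqrt\gamma}$, and the moments agree up to order $k$.

Take $\lambda=\lambda'=1/\sqrt2$ and $\pi_\pm=\mu_\pm\otimes\mu_\mp$. Since $\mu_+$ is carried by $[b,1/2]$, both hypotheses have margin $\gamma$, with separators $(e,0,0)$ and $(0,e',0)$ respectively. From
\[
\pi_+-\pi_-=(\mu_+-\mu_-)\otimes\mu_--\mu_-\otimes(\mu_+-\mu_-)
\]
and \eqref{E:match} we obtain $\vartheta\le4n^{-13/24}$.

Under $\pi_\pm$, the event $(S,S')=\pm(b,-b)$ has probability at least $M^{-2}$. The two conditional laws of $V$ on these events are reflections of each other. Hence the conditional laws of $(X,Y)$ differ exactly by a change of the sign of $Y$. The two error probabilities of any classifier therefore add up to at least $M^{-2}$. Lemma~\ref{L:lecam} gives $\Mc_{n,d}(\gamma)\ge\frac14e^{-14k\sqrt\gamma}$. For $d\ge\log n$ we have $k\le C\log n$, which proves (ii). \qed

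\section{Proof of Theorem~\ref{T:exact}}

In this appendix, constants may also depend on $\ell$ and on the auxiliary numbers $\tau,\rho,r$. We write $\widehat g(\omega)=\int_\R g(\zeta)e^{-\ii\omega\zeta}\,\dd\zeta$.

For the logistic loss, $\ell'(t)=-R/(1+e^{Rt})$ is meromorphic with simple poles at the odd multiples of $\ii\pi/R$. The lens $\Lambda_\tau$ meets the imaginary axis in $\ii(-\tan\tau,\tan\tau)$. This gives the stated value of $\tau(\ell)$.

\subsection{Upper bound}
There is nothing to prove if $\tau(\ell)=0$, so fix $0<\tau<\tau(\ell)$. Apart from its vertices $\pm1$, the closure $\overline{\Lambda_\tau}$ lies in a larger lens on which $\ell$ is holomorphic. Since $\ell$ is also analytic at $\pm1$, there is $\rho>1$ such that $\ell$ is holomorphic on a neighbourhood of $\rho\overline{\Lambda_\tau}$.

Let $p$ be the affine function that agrees with $\ell'$ at $\pm\rho$, and put $g(\zeta)=(\ell'-p)(\rho\tanh\zeta)$. Then $|g(\zeta)|\le Ce^{-2|\operatorname{Re}\zeta|}$ for $|\operatorname{Im}\zeta|\le\tau$. Shifting the contour gives $|\widehat g(\omega)|\le Ce^{-\tau|\omega|}$. The smoothed function
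\[
g_h(\zeta)=\int_\R g(y)\frac{\sin((\zeta-y)/h)}{\pi(\zeta-y)}\,\dd y=\frac1{2\pi}\int_{-1/h}^{1/h}\widehat g(\omega)e^{\ii\omega\zeta}\,\dd\omega
\]
is entire, and real on $\R$. It satisfies
\[
|g_h-g|\le Ce^{-\tau/h}\ \text{ on }\R,\qquad|g_h(\zeta)|\le Ce^{(\pi/4-\tau)/h}\ \text{ for }|\operatorname{Im}\zeta|<\pi/4.
\]
Define $f$ on the disc $|t|<\rho$ by $f(0)=0$ and $f'(t)=p(t)+g_h(\operatorname{artanh}(t/\rho))$. By Cauchy's estimates, its Taylor coefficients obey $|c_j|\le Ce^{(\pi/4-\tau)/h}\rho^{-j}$. Therefore
\[
\|f\|\le Ce^{(\pi/4-\tau)/h},\qquad b:=\max_{[-1,1]}|f'-\ell'|\le Ce^{-\tau/h}.
\]

Let $w^*$ minimize $L_\ell$ over $B$, and put $c_0=\min\ell''>0$. By Taylor's formula and the optimality of $w^*$, every $w\in B$ satisfies $\Ec(w)\ge\frac{c_0}2\Eb\ip{w-w^*}V^2$. Since $\ell-f$ is $b$-Lipschitz,
\[
\Ec(w)\le L_f(w)-L_f(w^*)+b\,\Eb|\ip{w-w^*}V|\le L_f(w)-\min_BL_f+\frac{\Ec(w)}2+\frac{b^2}{c_0}.
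\]
Apply this to $\widehat w_f$ and use Proposition~\ref{P:surr}(i). With $e^{(\tau+\pi/4)/h}=\sqrt n$ we obtain
\[
\Eb\,\Ec(\widehat w_f)\le C\Bigl(e^{(\pi/4-\tau)/h}\sqrt{d/n}\,\log n+e^{-2\tau/h}\Bigr)\le C\sqrt d\,(\log n)\,n^{-\tau/(\tau+\pi/4)}.
\]
It remains to let $\tau\uparrow\tau(\ell)$.

\subsection{Lower bound}
First let $V=\pm e_1$ with probability $\eta=c/\sqrt n$, and $V=0$ otherwise, where $e_1$ is a fixed unit vector. For these two hypotheses $\vartheta\le2\eta$, and the excess risks add up to at least $2\eta(\ell(0)-\ell(1))$. Lemma~\ref{L:lecam} gives $\Rc_{n,d}(\ell)\ge c/\sqrt n$. This settles the case $\tau(\ell)=\pi/4$. From now on, fix $\tau(\ell)<\tau<\pi/4$.

\subsubsection*{Choice of the frequency}
The sets $r^2\Lambda_\tau$ increase to $\Lambda_\tau$ as $r\uparrow1$. So we can fix $r\in(0,1)$ such that $\ell$ has no holomorphic extension to $r^2\Lambda_\tau$. Put
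\[
\varphi(\zeta)=e^{-\zeta^2},\qquad g(\zeta)=\ell'(r^2\tanh\zeta)\,\varphi(\zeta).
\]
There are arbitrarily large $\omega$ with
\begin{equation}\label{E:freq}
|\widehat g(\omega)|\ge e^{-\tau\omega}.
\end{equation}
Otherwise, since $|\widehat g|$ is even, Fourier inversion would extend $g$ to the strip $|\operatorname{Im}\zeta|<\tau$. Then $\ell'$, and with it $\ell$, would extend to $r^2\Lambda_\tau$.

For the logistic loss, \eqref{E:freq} holds for \emph{all} large $\omega$. Indeed, $g$ has a unique singularity closest to the real axis from below. It is a simple pole at $-\ii\tau_1$, where $\tau_1=\arctan(\pi/(Rr^2))<\tau$. Shifting the contour just beyond it gives $|\widehat g(\omega)|\sim ce^{-\tau_1\omega}$.

\subsubsection*{The hypotheses}
Take a large $\omega$ satisfying \eqref{E:freq} and put $\eta=e^{-\tau\omega}\le1/2$. Let $\mu$ and $\chi$ be the images, under $\zeta\mapsto r\tanh\zeta$, of the measures
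\[
\frac{c_1\varphi(\zeta)}{|\ell'(r^2\tanh\zeta)|}\,\dd\zeta\qquad\text{and}\qquad c_2\cos(\omega\zeta+\psi)\,\varphi(\zeta)\,\dd\zeta
\]
on $\R$. Here $c_1$ makes $\mu$ a probability measure, and $c_2=c_1/\max|\ell'|$, so that $|\chi|\le\mu$. The phase $\psi$ is chosen so that
\begin{equation}\label{E:grad}
\int\ell'(rt)\,\chi(\dd t)=c_2|\widehat g(\omega)|\ge c_2\eta.
\end{equation}
We use the construction preceding Lemma~\ref{L:sphere} with $m=d-4$, $m'=4$, $\lambda=\sqrt r$, $\lambda'=\sqrt{1-r}$ and
\[
\pi_\pm=\tfrac12(\mu\pm\chi)\otimes\delta_\eta+\tfrac12(\mu\mp\chi)\otimes\delta_{-\eta}.
\]

\subsubsection*{The risks are separated}
The convex function $H_0(x)=H_\pm(x,0)=\int\ell(xt)\,\mu(\dd t)$ is minimal at $x=r$, because
\[
H_0'(r)=-c_1r\int_\R\varphi(\zeta)\tanh\zeta\,\dd\zeta=0.
\]
Under $(\pi_++\pi_-)/2$, the variable $S'$ is centred and independent of $S$. Jensen's inequality gives, at every admissible point $(x,x')$,
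\[
H_+(x,x')+H_-(x,x')\ge2H_0(x)\ge2H_0(r).
\]
On the other hand, each point $(r,x')$ with $|x'|\le1-r$ comes from some $w\in B$ with equality in \eqref{E:reduce}. Put $x'=\min\{1-r,\,c_2/\max\ell''\}$. By Taylor's formula and \eqref{E:grad},
\[
H_\pm(r,\mp x')\le H_0(r)-c_2x'\eta^2+\tfrac12(\max\ell'')\,x'^2\eta^2\le H_0(r)-\tfrac12c_2x'\eta^2.
\]
Hence $\Ec_+(w)+\Ec_-(w)\ge c_2x'\eta^2$ for all $w\in B$.

\subsubsection*{The reports are close}
Since $\pi_+-\pi_-=\chi\otimes(\delta_\eta-\delta_{-\eta})$, the integrals in Lemma~\ref{L:sphere} factorize. The formula for $m=4$ in Lemma~\ref{L:FH} shows that the polynomials $G_{4,j'}$ are Lipschitz on $[-1/2,1/2]$, uniformly in $j'$. So the second factor is at most $C\eta$.

For the first factor we distinguish two cases. Suppose that $j\le(1-r)(m-1)$. For complex $t$ with $|t|\le r$, Lemma~\ref{L:FH} gives
\[
|G_{m,j}(t)|\le\Eb\bigl(r+\sqrt2\,|\xi|\bigr)^j\le e^{-j(1-r)}\,\Eb\,e^{\sqrt2\,j|\xi|}\le2e^{-j(1-r)+j^2/(m-1)}\le2.
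\]
Here we used the standard bound $\Eb e^{y\xi}\le e^{y^2/(2(m-1))}$. As $|\tanh\zeta|\le1$ for $|\operatorname{Im}\zeta|\le\pi/4$, we may move the contour of $\int G_{m,j}(r\tanh\zeta)e^{\ii\omega\zeta}\varphi(\zeta)\,\dd\zeta$ to $\operatorname{Im}\zeta=\pi/4$. This yields
\[
\Bigl|\int G_{m,j}\,\dd\chi\Bigr|\le Ce^{-\pi\omega/4}.
\]
If $j>(1-r)(m-1)$, then \eqref{E:decay} bounds the same integral by $e^{-cm}$. This is at most $1/n$ for large $n$, because $d/\log n\to\infty$. Altogether,
\[
\vartheta\le Ce^{-(\tau+\pi/4)\omega}+C/n.
\]

\subsubsection*{Conclusion}
Let $n=\lfloor c_3e^{2(\tau+\pi/4)\omega}\rfloor$ with a sufficiently small constant $c_3>0$. Then Lemma~\ref{L:lecam} applies and gives
\[
\Rc_{n,d}(\ell)\ge c\eta^2\ge c\,n^{-\tau/(\tau+\pi/4)}.
\]
By \eqref{E:freq} this holds for infinitely many $n$, and for the logistic loss it holds for all large $n$. Letting $\tau\downarrow\tau(\ell)$ completes the proof. \qed

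\section{Classical facts}

The first lemma collects the inequalities of Jackson, Markov, Bernstein and Chebyshev; see \cite{DL93,Riv90}.

\begin{lemma}\label{L:poly}
{\rm(a)} If $\ell^{(s-1)}$ is $1$-Lipschitz on $[-1,1]$ and $k\ge s$, then some polynomial of degree at most $k$ is uniformly within $Ck^{-s}$ of $\ell$.

Now let $p$ have degree at most $k$, with $|p|\le1$ on $[-1,1]$.

{\rm(b)} For $|t|<1$, we have $|p'(t)|\le\min\{k^2,\,k/\sqrt{1-t^2}\}$.

{\rm(c)} For $t\ge1$, we have $|p'(t)|\le T_k'(t)$.
\end{lemma}

The second consists of the Funk--Hecke and Laplace formulas; see \cite[Chapter~2]{AH12}.

\begin{lemma}\label{L:FH}
Let $m\ge3$ and $t\in[-1,1]$. Consider the operator on $L^2(\mathbb S^{m-1})$ that sends $g$ to the function whose value at $e$ is the mean of $g$ over $\{u\in\mathbb S^{m-1}:\ip eu=t\}$. It multiplies the spherical harmonics of degree $j$ by
\[
G_{m,j}(t)=\Eb\bigl(t+\ii\sqrt{1-t^2}\,\xi\bigr)^j,
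\]
where $\xi$ is a coordinate of a uniform point of $\mathbb S^{m-2}$. This is a real polynomial of degree $j$ in $t$, and the formula remains valid for complex $t$. For $m=4$,
\[
G_{4,j}(\cos y)=\frac{\sin((j+1)y)}{(j+1)\sin y}.
\]
\end{lemma}

\end{document}
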